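\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\pf}{\medskip\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{{\Large Group laws on symmetric products of surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A topological commutative $(m+k,m)$-group on a surface $M$ comes from a
solution of Jacobi's inversion problem, that is from a map $a:M\to G$ to an
abelian Lie group whose $m$-fold sum $SP^m(M)\to G$ is a homeomorphism. We
characterize these maps. On the plane the criterion covers all continuous
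maps and is stated in terms of the pieces cut from the surface by
half-spaces. On an arbitrary surface it covers all regular $C^1$ maps. It
turns out that the complex structure, on which the classical examples rest,
can be replaced by an elliptic or a parabolic equation. For all $m\geq 2$,
every surface that carries such a group carries an infinite-dimensional
family of non-isomorphic ones, which are not isomorphic to holomorphic
groups. The heat equation produces a polynomial homeomorphism
$SP^m(\R^2)\to\R^{2m}$. As an application we prove that a mixture of $m$
normal distributions with equal weights is determined by its first $2m$
moments, which is best possible.
\end{abstract}

\section{Jacobi inversion on symmetric products}

Let $SP^m(M)=M^m/S_m$ be the space of effective divisors $x_1+\ldots+x_m$ on
a surface $M$. By Newton's identities and the fundamental theorem of
algebra, the first $m$ power sums identify $SP^m(\C)$ with the group $\C^m$.
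Generalized Jacobians of singular rational curves \cite{Serre} give similar
identifications for the plane with at most $m$ points removed. In all these
examples the group structure is compatible with the addition of divisors.
This compatibility is axiomatized by the notion of a commutative
$(m+k,m)$-group, Definition~\ref{def:group}.

\medskip
Tren\v cevski and Dimovski \cite{TD92} \cite{TD01} constructed the affine
and projective examples of such groups, which are complex algebraic. They
proved that for $m\geq 2$ a manifold $M$ with a topological group law of
this kind is an orientable surface and $SP^m(M)\cong\R^u\times(S^1)^v$, and
they conjectured that $M$ is a plane with finitely many punctures. This led
Blagojevi\'c, Gruji\'c and \v Zivaljevi\'c \cite{BGZ03} \cite{BGZ05} to ask
how much of $M$ is remembered by $SP^m(M)$, and to compute the signature and
the end cohomology of these manifolds. Gugnin \cite{Gug} showed that a
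punctured Riemann surface is topologically determined by any of its
symmetric products, and Chernykh and Gugnin \cite{ChG} extended this to all
surfaces of finite type. The conjecture about the underlying surface
follows from \cite{Gug}, see Proposition~\ref{prop:surfaces}. This leaves
the problem behind all these papers. {\em Which group laws exist, and do
they all come from complex analysis?}

\medskip
In this paper we characterize all topological commutative $(m+k,m)$-groups
on the plane (Theorem~\ref{thm:plane}), and all regular ones on an arbitrary
surface (Theorem~\ref{thm:regular}). Both criteria reduce a question about
a $2m$-dimensional manifold, in its essential part, to the statement that
certain functions of two variables have at most $m-1$ saddles. Solutions of
elliptic and parabolic equations obey such bounds, and this gives a negative
answer to the second question for every $m\geq 2$ and every admissible
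surface (Theorems \ref{thm:heat}, \ref{thm:elliptic} and \ref{thm:exotic}).
Conversely, every smooth example satisfies a possibly degenerate elliptic
equation (Proposition~\ref{prop:converse}). The parabolic example is an
analogue of the fundamental theorem of algebra: each real power series with
constant term $m$ can be written, modulo $s^{2m+1}$, in exactly one way as
\[
 e^{x_1s+t_1s^2}+\ldots+e^{x_ms+t_ms^2},\qquad x_i,t_i\in\R .
\]
Its consequence for the method of moments is Corollary~\ref{cor:gauss}.

\medskip
For $m=2$ the parabolic example has appeared in topological geometry. After
a change of coordinates it is the graph of Knarr's planar function
$(xy-x^3/3,\;y^2/2-x^4/12)$, which generates a four-dimensional shift plane
\cite[\S 74]{CPP}. On the technical side, the condition in
Theorem~\ref{thm:plane} is a relative of Banchoff's two-piece property
\cite{Ban}. Its proof combines a filtered form of Macdonald's formula
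\cite{Mac}, in the spirit of the Steenrod type decompositions of
\cite{BGZ05}, with the idea of inverting a topological Radon transform,
cf.\ \cite{Sch}.

\medskip\noindent
{\bf Caveat:} Throughout, $m\geq 2$ and $k\geq 1$. Surfaces are connected,
second countable and without boundary. Homology is singular, $H^\ast_c$ is
sheaf cohomology with compact supports, and the coefficients are rational
unless stated otherwise.

\subsection{Groups and Abel maps}

\begin{defin}\label{def:group}
A {\em topological commutative $(m+k,m)$-group}, or briefly a {\em group},
on $M$ is a continuous map $\mu:SP^{m+k}(M)\to SP^m(M)$ such that
\begin{itemize}
\item[{\rm (a)}] for $E\in SP^{m+k}(M)$ and $b\in SP^k(M)$, the divisor
$\mu(\mu(E)+b)$ depends only on $E+b$;
\item[{\rm (b)}] for each $b\in SP^k(M)$ the self-map $T_b(D)=\mu(D+b)$ of
$SP^m(M)$ is onto.
\end{itemize}
An {\em isomorphism} is a homeomorphism of surfaces which commutes with the
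multiplications. The group is {\em holomorphic} if $M$ is a Riemann surface
and $\mu$ is holomorphic.
\end{defin}

\begin{defin}
Let $G$ be a connected abelian Lie group of dimension $2m$, written
additively. The {\em sum map} of a continuous map $a:M\to G$ is
\[
 a^{(m)}:SP^m(M)\to G,\qquad x_1+\ldots+x_m\mapsto a(x_1)+\ldots+a(x_m).
\]
We call $a$ an {\em Abel map} if $a^{(m)}$ is a homeomorphism.
\end{defin}

The fact that $SP^m(M)$ is a Lie group goes back to \cite{TD92}. We need it
in the following more precise form.

\begin{prop}\label{prop:abel}
An Abel map $a:M\to G$ and an element $c\in G$ define a group by the rule
\begin{equation}\label{eqn:law}
 a^{(m)}\big(\mu(x_1+\ldots+x_{m+k})\big)=c+a(x_1)+\ldots+a(x_{m+k}),
\end{equation}
and every group arises in this way. If $\varphi$ is an isomorphism between
the groups defined by $(a,c)$ and $(a',c')$, then
$a'\circ\varphi=A\circ a+{\rm const}$ for an isomorphism of Lie groups
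$A:G\to G'$. A holomorphic group is defined by a holomorphic embedding $a$
into a complex Lie group.
\end{prop}

\pf The rule (\ref{eqn:law}) clearly satisfies both axioms. Let $\mu$ be an
arbitrary group. By (a) the maps $T_b$ commute. Exchanging points one pair
at a time, we deduce from (a) that
\begin{equation}\label{eqn:assoc}
 T_{b_1}\cdots T_{b_j}(D)\ \mbox{ depends only on }\ D+b_1+\ldots+b_j .
\end{equation}
Denote this composition by $T_{b_1+\ldots+b_j}$. Fix $e\in M$ and $r\geq 0$
such that $k$ divides $m+r$, and put $D\oplus D'=T_{D'+re}(D)$. This
operation on $SP^m(M)$ is continuous. It is commutative and associative by
(\ref{eqn:assoc}), and its translations are onto by (b). So it is an abelian
group law. By Ellis's theorem \cite{Ell} the inverse is continuous, and we
obtain a locally Euclidean abelian group, hence a Lie group $G$.

Since $T_b(D\oplus D')=T_b(D)\oplus D'$, the map $T_b$ is the translation by
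an element $t(b)$ which depends continuously on $b$. Put $c=t(ke)$ and
$a(x)=t(x+(k-1)e)\ominus c$. For $D=x_1+\ldots+x_m$ and $b=y_1+\ldots+y_k$
we have the identities of divisors
\[
 D+m(ke)=me+\sum_i\big(x_i+(k-1)e\big),\qquad
 b+(k-1)(ke)=\sum_j\big(y_j+(k-1)e\big).
\]
By (\ref{eqn:assoc}) they give $D\ominus me=\bigoplus_i a(x_i)$ and
$t(b)=c\oplus\bigoplus_j a(y_j)$. Hence $a$ is an Abel map and
(\ref{eqn:law}) holds. If $\mu$ is holomorphic then so is $\oplus$, and
$a(x)=(x+(m-1)e)\ominus me$ is a holomorphic embedding.

For a group given by (\ref{eqn:law}), the maps $T_b$ are translations of
$G$. They generate all translations, because the elements $a(x)-a(e)$
generate $G$. An isomorphism $\varphi$ induces a homeomorphism $G\to G'$
which conjugates $T_b$ to $T_{\varphi(b)}$, so this homeomorphism has the
form $A+{\rm const}$. It remains to evaluate it on the divisors $x+(m-1)e$.
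\epf

\subsection{Abel maps of the plane}

Since $SP^m(\R^2)\cong\R^{2m}$, the target of an Abel map of the plane is
$\R^{2m}$. In light of Proposition~\ref{prop:abel}, the next theorem
describes all groups on $\R^2$, with no smoothness assumption.

\begin{defin}
A continuous map $a:\R^2\to\R^{2m}$ has the {\em $m$-piece property} if for
every non-constant affine function $\ell$ on $\R^{2m}$ the set
$\{\ell\circ a<0\}$ has at least one and at most $m$ components, and
$\ell\circ a$ is unbounded on each of them.
\end{defin}

\begin{theo}\label{thm:plane}
A continuous map $a:\R^2\to\R^{2m}$ is an Abel map if and only if it has
the $m$-piece property and the fibres of $a^{(m)}$ are totally
disconnected.
\end{theo}

The condition on the fibres cannot be omitted. Indeed, the $m$-piece
property survives composition with a map $\R^2\to\R^2$ that collapses a
segment to a point.

\pf Put $M=\R^2$, $X=SP^m(M)\cong\R^{2m}$ and $f=a^{(m)}$. For a non-zero
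linear function $\ell$ let $h=\ell\circ a$ and
\[
 F_c=\{h<c\}\subset M,\qquad X_c=\{\ell\circ f<c\}\subset X .
\]
Let $\widetilde X_c=\{\sum h(x_i)<c\}$ be the preimage of $X_c$ in $M^m$.
As the coefficients are rational, $H_\ast(X,X_c)$ is the space of
$S_m$-coinvariants of $H_\ast(M^m,\widetilde X_c)$.

\medskip
Suppose first that $f$ is a homeomorphism. Then each $X_c$ is homeomorphic
to a half-space and $\ell\circ f$ is unbounded below on it. In particular
$F_c\neq\emptyset$.

Assume that $b=\inf_U h$ is finite for a component $U$ of $F_c$, and let
$c'=(m-1)b+c>mb$. The set $SP^m(U)\cap X_{c'}$ is non-empty and open. It is
also closed in $X_{c'}$, since $h=c$ on $\partial U$, so that
$\ell\circ f\geq c'$ at any divisor in $SP^m(\overline U)$ with a point on
$\partial U$. Hence this set is all of $X_{c'}$. But $\ell\circ f\geq mb$ on
it, a contradiction.

Assume now that $F_c$ has distinct components $U_0,\ldots,U_m$. For
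$j=1,\ldots,m$ choose a path $\gamma_j$ from $U_0$ to $U_j$, and let
$R\geq c$ bound $h$ from above on all these paths. By the previous paragraph
we can prolong $\gamma_j$ inside $U_0$ and $U_j$ until $h<mc-(m-1)R$ at both
endpoints. Then $\gamma_1\times\ldots\times\gamma_m$ is a relative cycle of
$(M^m,\widetilde X_{mc})$. This pair is contained in the product of pairs
$(M,F_c)^m$. By the K\"unneth formula the coinvariants of $H_m((M,F_c)^m)$
contain $\Lambda^mH_1(M,F_c)$, and our cycle is sent to
$\gamma_1\wedge\ldots\wedge\gamma_m$. This is not zero, because the
$\gamma_j$ are independent in $H_1(M,F_c)\cong\widetilde H_0(F_c)$. So
$H_m(X,X_{mc})\neq 0$, again a contradiction. Thus $a$ has the $m$-piece
property, and the condition on the fibres is trivially satisfied.

\medskip
For the converse, suppose that $a$ has the $m$-piece property.

\medskip\noindent
{\bf Claim 1:} $H_\ast(X,X_c)=0$ for all $\ell\neq 0$ and all $c$.

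\medskip
If a Jordan curve in $F_c$ enclosed a point with $h\geq c$, then for $c'$
slightly less than $c$ the set $\{h>c'\}$ would have a relatively compact
component. This contradicts the $m$-piece property for the function
$c'-\ell$. So the components of $F_c$ are simply connected, hence acyclic.
For $c'<c$ the map $H_0(F_{c'})\to H_0(F_c)$ is onto, since $h$ is unbounded
on each component of $F_c$. Consequently $H_\ast(F_c,F_{c'})$ is
concentrated in degree $1$, where its dimension is $b_0(F_{c'})-b_0(F_c)$.
Fix $\varepsilon>0$. Since $1\leq b_0(F_c)\leq m$, the space
\[
 E=\bigoplus_{n\in\mathbb{Z}}H_\ast(F_{n\varepsilon},F_{(n-1)\varepsilon})
\]
is concentrated in degree $1$ and $\dim E\leq m-1$.

For $\nu\in\mathbb{Z}^m$ let
$B_\nu=F_{\nu_1\varepsilon}\times\ldots\times F_{\nu_m\varepsilon}$, and let
$W_N$ be the union of the open sets $B_\nu$ with $\nu_1+\ldots+\nu_m=N$. The
intersection of two distinct sets of this family lies in $W_{N-1}$.
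Moreover, $B_\nu\cap W_{N-1}$ is the union of the $m$ sets obtained from
$B_\nu$ by lowering one index by $1$. Excision and the K\"unneth formula
therefore give
\[
 \bigoplus_{N\in\mathbb{Z}}H_\ast(W_N,W_{N-1})\cong E^{\otimes m}.
\]
The isomorphism is induced by the cross product, so it is $S_m$-equivariant
with the usual sign rule. The coinvariants of the right hand side are
$\Lambda^mE=0$. Taking coinvariants is exact and the sets $W_N$ exhaust
$M^m$, so the coinvariants of $H_\ast(M^m,W_N)$ vanish for every $N$.
Finally,
$\widetilde X_{(N-m)\varepsilon}\subset W_N\subset\widetilde X_{N\varepsilon}$.
Hence $\widetilde X_c$ is the increasing union of the sets
$W_{\lfloor c/\varepsilon\rfloor}$ formed with $\varepsilon=2^{-j}$,
$j=1,2,\ldots$, and the claim follows by passing to the limit.

\medskip\noindent
{\bf Claim 2:} Every fibre $Y=f^{-1}(g)$ satisfies $H^0_c(Y)\cong\Q$.

\medskip
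We use the duality $H^i_c(Z)\cong H_{n-i}(N,N\setminus Z)$ for a closed
subset $Z$ of an oriented $n$-manifold $N$, see \cite{Bre}. Let
$S=S^{2m-1}$ and
\[
 Z=\{(D,\xi)\in X\times S\mid \langle f(D)-g,\xi\rangle\geq 0\}.
\]
The fibres of the projection $Z\to S$ are of the form $X\setminus X_c$. By
Claim~1 and duality their cohomology with compact supports vanishes. The
Leray spectral sequence with compact supports gives $H^\ast_c(Z)=0$. By
duality again, the complement $O$ of $Z$ has the same homology as
$X\times S\simeq S$. On the other hand, $O$ is a bundle of open hemispheres
over $X\setminus Y$, so $O\simeq X\setminus Y$. Therefore
\[
 H^0_c(Y)\cong H_{2m}(X,X\setminus Y)\cong H_{2m-1}(X\setminus Y)\cong\Q .
\]

If the locally compact space $Y$ is totally disconnected, then its compact
open subsets form a base of the topology, and Claim~2 says that $Y$ is a
single point. So $f$ is a continuous bijection, and it is a homeomorphism by
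invariance of domain.
\epf

\subsection{Regular Abel maps of arbitrary surfaces}

Let $M$ be a smooth surface and let $\g$ be the Lie algebra of $G$. We
regard elements of $\g^\ast$ as invariant $1$-forms on $G$. Let
$C\subset SP^m(M)$ be the connected, open and dense set of divisors with $m$
distinct points.

\begin{defin}
A $C^1$ map $a:M\to G$ is {\em regular} if for each non-zero
$\xi\in\g^\ast$ the form $a^\ast\xi$ has at most $m-1$ zeros.
\end{defin}

\begin{lema}\label{lem:countable}
The map $a$ is regular if and only if $a^{(m)}$ is a local diffeomorphism on
$C$. In this case $a$ is an immersion and the fibres of $a^{(m)}$ are
countable.
\end{lema}

\pf The transposed differential of $a^{(m)}$ at $x_1+\ldots+x_m\in C$ is the
evaluation $\xi\mapsto(a^\ast\xi(x_i))_i$, a map between spaces of dimension
$2m$. This proves the equivalence. For a regular map it follows that
$(x_1,\ldots,x_j)\mapsto\sum n_ia(x_i)$ is an immersion on the space of
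$j\leq m$ distinct points, for any positive integers $n_i$. So each fibre of
$a^{(m)}$ meets each of the finitely many multiplicity strata in a discrete
set.
\epf

Regularity does not refer to the divisors with multiple points, where
$a^{(m)}$ could a priori branch. The point of the next theorem is that it
never does.

\begin{theo}\label{thm:regular}
A regular map $a:M\to G$ is an Abel map if and only if $a^{(m)}$ is proper
and $a_\ast:\pi_1(M)\to\pi_1(G)$ is onto.
\end{theo}

\pf The conditions are necessary, since $\pi_1(SP^m(M))$ is generated by the
image of $\pi_1(M)$. Assume that they hold and put $X=SP^m(M)$,
$f=a^{(m)}$.

\medskip\noindent
{\bf Claim 3:} The map $f$ is a local homeomorphism at each divisor
$2x+x_3+\ldots+x_m$ with distinct points $x,x_3,\ldots,x_m$.

\medskip
We work in local coordinates on $M$ and identify $G$ locally with $\g$. The
tangent planes to $a$ at $x,x_3,\ldots,x_m$ span a subspace $P\subset\g$ of
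dimension $2m-2$. Choose a splitting $\g=P\oplus\R^2$, and view $P^\ast$ as
the space of functionals which vanish on the second summand. Consider
\[
 F(u,s,x_3',\ldots,x_m')=a(s+u)+a(s-u)+a(x'_3)+\ldots+a(x'_m)
\]
near the point $(0,x,x_3,\ldots,x_m)$. The map $f$ is obtained from $F$ by
identifying $u$ with $-u$. Let $y$ be the $P$-component of $F$, and $y_0$
its value at the base point. By the inverse function theorem $(u,y)$ is a
$C^1$ coordinate system. In these coordinates $F=(y,\Phi_y(u))$, where
$\Phi_y$ is an even map of a planar disc into $\R^2$. By
Lemma~\ref{lem:countable} its Jacobian is non-zero for $u\neq 0$.

Fix a non-zero $\lambda\in\g^\ast$ which vanishes on $P$. The form
$\alpha_0=a^\ast\lambda$ vanishes at $x,x_3,\ldots,x_m$ and nowhere else.
We show first that its index at $x$ is $\pm 1$. The forms $a^\ast\eta$ with
$\eta\in P^\ast$ that vanish at $x_3,\ldots,x_m$ make up a $2$-dimensional
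space, on which the evaluation at any $z$ near $x$ is an isomorphism. Let
$\beta_z$ be the form in this space with $\beta_z(z)=\alpha_0(z)$. The
continuous map $z\mapsto\beta_z$ is injective, for otherwise some form
$a^\ast(\lambda-\eta)$ would have $m$ zeros. Hence this map has local degree
$\pm1$, and the index of $\alpha_0$ at $x$ is $\pm 1$.

Next we show that $d(\lambda\circ\Phi_{y_0})$ has the same index at $u=0$.
Let $z,z'$ range over a small disc around $x$, let $x_j'$ range over a small
disc around $x_j$, and let $\tau\in[0,1/2]$. There is a unique
$\xi\in\lambda+P^\ast$ such that $\alpha=a^\ast\xi$ satisfies
\[
 \tau\alpha(z)+(1-\tau)\alpha(z')=0,\qquad \alpha(x'_3)=\ldots=\alpha(x'_m)=0,
\]
and it depends continuously on the data. Indeed, this linear system is
invertible when $z=z'=x$ and $x_j'=x_j$. If $z\neq z'$, then the covector
$N=\alpha(z)-\alpha(z')$ is non-zero, since $\alpha$ cannot have $m$ zeros.
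Hence $N$ has the same winding number along all loops of data on which
$z-z'$ goes once counterclockwise around the origin. We compare two such
loops. If $\tau=0$, $z'=x$ and $x'_j=x_j$, then $N=\alpha_0(z)$. If
$\tau=1/2$, and $z=s+u$, $z'=s-u$, $x'_j$ are the points with coordinates
$(u,y_0)$, then on the surface $y=y_0$
\[
 \lambda(dF)=\xi(dF)=\big(\alpha(z)+\alpha(z')\big)ds+N\,du
 +\sum_j\alpha(x_j')\,dx'_j=N\,du .
\]
So in this case $N=d(\lambda\circ\Phi_{y_0})$, and the two indices are
equal.

By Lemma~\ref{lem:planar} below, $\Phi_{y_0}$ has local degree $\pm e$ at
$0$, where $e\geq 1$ and $1-e=\pm1$. Thus $e=2$. Let $\Delta$ be a small
closed disc centred at $0$ in which $0$ is the only preimage of
$w_0=\Phi_{y_0}(0)$. For $(y,w)$ near $(y_0,w_0)$ we have
$\deg(\Phi_y,\Delta,w)=\pm2$, and the Jacobian of $\Phi_y$ has constant sign
on $\Delta\setminus\{0\}$. So a value $w\neq\Phi_y(0)$ has exactly two
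preimages $\pm u$ in $\Delta$. The value $\Phi_y(0)$ has no preimage
$u\neq0$, since otherwise some nearby value would have two preimages near
$0$ and two more near $\pm u$. Therefore $f$ is locally injective, and the
claim follows from invariance of domain.

\medskip
Let $B\subset G$ be the image of the set of divisors with at most $m-2$
distinct points. It is closed, as $f$ is proper, and it is a finite union of
$C^1$ images of manifolds of dimension $2m-4$. By general position
$G\setminus B$ is dense and connected, and
$\pi_1(G\setminus B)\cong\pi_1(G)$. The same is true of
$C\setminus f^{-1}(B)$ inside $C$, because $f$ is a local diffeomorphism on
$C$. By Lemma~\ref{lem:countable} and Claim~3,
\[
 f:X\setminus f^{-1}(B)\to G\setminus B
\]
is a proper local homeomorphism, hence a covering. Its total space contains
the dense connected set $C\setminus f^{-1}(B)$, so it is connected. Moving
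one point of a divisor along loops in $M$, we see that $\pi_1(C)\to\pi_1(G)$
is onto. Hence the covering has one sheet. The image of $f$ is closed and
dense, so $f$ is onto.

Suppose that $f(D_1)=f(D_2)=g$ with $D_1\neq D_2$. As $f^{-1}(g)$ is
countable, there are disjoint, relatively compact, open sets $U_i\ni D_i$
whose boundaries miss $f^{-1}(g)$. Let $O$ be an open ball around $g$ which
misses $f(\partial U_1\cup\partial U_2)$. Each set
$f(U_i)\cap(O\setminus B)$ is non-empty, open and closed in the connected
set $O\setminus B$. So every point of $O\setminus B$ has two preimages, a
contradiction. Thus $f$ is a proper continuous bijection, hence a
homeomorphism.
\epf

\subsection{An auxiliary result}

\begin{lema}\label{lem:planar}
Let $\Phi$ be a $C^1$ map from a neighbourhood of $0\in\R^2$ to $\R^2$ whose
Jacobian is non-zero outside $0$. Then $0$ is isolated in its fibre and the
local degree of $\Phi$ at $0$ is $\pm e$ with $e\geq 1$. For each non-zero
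linear function $\lambda$, the form $d(\lambda\circ\Phi)$ has index $1-e$ at
$0$.
\end{lema}

\pf We may assume that $\Phi(0)=0$ and that the Jacobian is positive outside
$0$. The fibres are countable, so there is a closed disc $\Delta$ centred at
$0$ with no zero of $\Phi$ on its boundary. Each small $w\neq 0$ has exactly
$\deg(\Phi,\Delta,0)$ preimages in $\Delta$. It follows that $\Phi$ has
finitely many zeros in $\Delta$, and we shrink $\Delta$ so that $0$ is the
only one. The degree $e$ is positive because $\Phi$ takes arbitrarily small
non-zero values near $0$.

The preimage in $\Delta$ of a small circle around $0$ consists of $C^1$
Jordan curves which cover the circle with total degree $e$. On each of them
$\Phi$ has a non-zero winding number. So each curve surrounds $0$, and its
winding number is $e$. Hence there is only one curve. Along it
$d(\lambda\circ\Phi)$ makes $-e$ turns relative to the frame formed by the
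tangent and the normal, while this frame makes one turn.
\epf

\section{Applications}

\subsection{Heat polynomials}

The heat polynomials $p_j(x,t)$, see \cite{RW}, are defined by
\[
 e^{xs+ts^2}=\sum_{j\geq0}p_j(x,t)\,s^j .
\]
They satisfy $\partial_xp_j=p_{j-1}$ and
$\partial_tp_j=\partial_x^2p_j$, and $p_j(x,0)=x^j/j!$. They are weighted
homogeneous, $p_j(\rho x,\rho^2t)=\rho^jp_j(x,t)$. Up to constant factors,
$p_j(y,-1/2)$ and $p_j(y,1/2)$ are $He_j(y)$ and $He_j(iy)$, where $He_j$ is
the Hermite polynomial. So $p_j(y,-1/2)$ has $j$ simple real zeros. The
zeros of $p_j(y,1/2)$ are also simple, and the only real one is $y=0$ for
odd $j$.

\begin{theo}\label{thm:heat}
The map $a=(p_1,\ldots,p_{2m}):\R^2\to\R^{2m}$ is a regular Abel map. In
other words, for every $(c_1,\ldots,c_{2m})\in\R^{2m}$ the system
\[
 p_j(x_1,t_1)+\ldots+p_j(x_m,t_m)=c_j,\qquad j=1,\ldots,2m,
\]
has exactly one real solution up to a permutation of the pairs $(x_i,t_i)$,
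and this solution depends continuously on the right hand side.
\end{theo}

\pf Let $u=\sum_{j=0}^db_jp_j$ with $b_d\neq0$ and $1\leq d\leq 2m$. By
Lemma~\ref{lem:countable} and Theorem~\ref{thm:plane}, it suffices to prove
that $u$ has at most $m-1$ critical points, that $\{u>0\}$ has between $1$
and $m$ components, and that $u$ is unbounded on each of them.

\medskip
The count of critical points is Sturm's classical argument, cf.\
\cite{Ang}. Since $u_t=u_{xx}$, the critical points of $u$ are the multiple
real zeros of the polynomials $v(\cdot,t)$, where $v=u_x$. These polynomials
have degree $d-1$ and a constant leading coefficient. Let $x_0$ be a real
zero of $v(\cdot,t_0)$ of multiplicity $r$. A polynomial solution of the
heat equation is determined by its values at one time, so
\[
 v(x,t_0+\tau)=\sum_{j\geq r}\partial_x^jv(x_0,t_0)\,p_j(x-x_0,\tau).
\]
As $\tau\to0^{\pm}$, the polynomial
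$(2|\tau|)^{-r/2}v(x_0+\sqrt{2|\tau|}\,y,t_0+\tau)$ tends to a non-zero
multiple of $p_r(y,\pm1/2)$. Hence for small $\tau\neq0$ the $r$ complex
zeros near $x_0$ are simple. They are all real for $\tau<0$, and at most one
is real for $\tau>0$. So the times at which a multiple real zero occurs form
a closed discrete set. The number of real zeros is constant between these
times, and it drops by at least $2$ for each multiple real zero. It follows
that $u$ has at most $(d-1)/2<m$ critical points.

\medskip
Let $U$ be a component of $\{u>0\}$, let $(x_0,t_0)\in U$ and $-T<t_0$. We
claim that $U$ meets the line $t=-T$. In the strip $\Sigma=\R\times[-T,t_0]$
the function $u$ has constant sign on each of the two half-strips
$\pm x\geq R$, for $R$ large. If $U$ meets one of them, then it contains it
and we are done. Otherwise $U\cap\Sigma$ is bounded. For small
$\varepsilon>0$ the function $u-\varepsilon(t+T)$ has a positive maximum on
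the closure of $U\cap\Sigma$, attained at a point of $U$. If $t>-T$ at this
point, then $u_{xx}\leq0$ and $u_t\geq\varepsilon$ there, which is
impossible. This proves the claim.

As $t\to\pm\infty$ we have, coefficient by coefficient,
\begin{equation}\label{eqn:hermite}
 (2|t|)^{-d/2}\,u(\sqrt{2|t|}\,y,t)\longrightarrow b_d\,p_d(y,\pm1/2).
\end{equation}
So for large $T$ the polynomial $u(\cdot,-T)$ has $d$ simple real zeros, and
on each of the $d+1$ complementary intervals $\sup|u|\geq\kappa T^{d/2}$,
with $\kappa>0$ independent of $T$. The component $U$ contains one of these
intervals, so $u$ is unbounded on $U$. Any finite number of components meet
a common line $t=-T$. Hence the number of components is at most the number
of intervals on which $u$ is positive. The latter number is between $1$ and
$m$, except when $d=2m$ and $b_d>0$. In that case there are $m+1$ such
intervals, two of them unbounded. But then (\ref{eqn:hermite}) shows that
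$u(\cdot,t_1)>0$ for some large $t_1$, while $u>0$ for $|x|$ large and
$-T\leq t\leq t_1$. So the two unbounded intervals lie in the same
component, and again there are at most $m$ components.
\epf

\subsection{Moments of Gaussian mixtures}

The problem of recovering a mixture of $m$ normal distributions on the line
from its moments goes back to Pearson. Moitra and Valiant \cite{MV}, who
also count zeros by means of the heat equation, proved that $4m-2$ moments
always suffice. If the weights are known, there are $2m$ unknown parameters.
Lindberg, Am\'endola and Rodriguez \cite{LAR} showed that the first $2m$
moment equations then have finitely many complex solutions for generic data,
and they worked out the case of two equal weights, where there are six. The
homogeneous equations, with the weights as additional unknowns, form the
Ho--Nguyen system, whose threshold for real solvability was recently found
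in \cite{ZZ}. For equal weights we obtain uniqueness at the parameter count,
with no genericity or separation assumption.

\begin{cor}\label{cor:gauss}
The first $2m$ moments of a mixture
$\frac1m\sum_{i=1}^m\mathcal{N}(x_i,\sigma_i^2)$ determine the pairs
$(x_i,\sigma_i^2)$ up to order, and the pairs depend continuously on these
moments. If all $\sigma_i$ are positive, then the first $2m-1$ moments do
not determine the mixture.
\end{cor}

\pf The moment generating function is $\frac1m\sum_i e^{x_is+t_is^2}$ with
$t_i=\sigma_i^2/2$. So the $j$-th moment is
$\frac{j!}{m}\sum_ip_j(x_i,t_i)$, and Theorem~\ref{thm:heat} applies. The
divisors with all $t_i>0$ form an open set. Its image under the sum map is
therefore open, and one can change the last moment while keeping the others
fixed.
\epf

\subsection{Elliptic equations}\label{sec:elliptic}

Let $q$ be a complex polynomial of degree $m+1$, let
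$M=\widehat\C\setminus q^{-1}(0)$ be the Riemann sphere punctured at its
roots, and let $a_0:M\to G$ be the classical Abel map of
Proposition~\ref{prop:classical}. The forms $a_0^\ast\xi$ are the real parts
of the differentials $p(x)\,dx/q(x)$ with $\deg p\leq m-1$. We regard the
differential $da$ of a smooth map $a:M\to G$ as a $\g$-valued $1$-form. Then
$d{\ast}da_0=0$, where $\ast$ is the Hodge star of the sphere.

\begin{defin}
A {\em conductivity} is a smooth endomorphism $\star$ of the bundle
$T^\ast\widehat\C$ such that $\alpha\wedge\star\alpha>0$ for $\alpha\neq0$,
and $\star=\ast$ near the roots of $q$. It is {\em scalar} if
$\star=\sigma\ast$ for a positive function $\sigma$.
\end{defin}

\begin{theo}\label{thm:elliptic}
For each conductivity $\star$ there is a smooth map $w:\widehat\C\to\g$,
unique up to a constant, such that $a=a_0+\exp w$ satisfies $d{\star}da=0$
on $M$. The map $a$ is a regular Abel map.
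\end{theo}

\pf The form $(\star-\ast)da_0$ has compact support in $M$, and the required
equation reads $d{\star}dw=-d\big((\star-\ast)da_0\big)$ on $\widehat\C$.
The bilinear form $\int dv\wedge\star dw$ is coercive on the Sobolev space
$H^1(\widehat\C)$ modulo constants. So the Lax--Milgram theorem and elliptic
regularity give a smooth solution, unique up to a constant.

The map $a$ is homotopic to $a_0$, so it is onto on $\pi_1$. The difference
$a^{(m)}-a_0^{(m)}$ takes values in a compact subset of $G$, so $a^{(m)}$ is
proper. By Theorem~\ref{thm:regular} it remains to prove that $a$ is
regular. We do this by the usual index count for planar elliptic equations,
cf.\ \cite{Ale}.

Let $\xi\neq 0$ and $\alpha=a^\ast\xi=a_0^\ast\xi+d(\xi\circ w)$. This form
is not identically zero, since $a_0^\ast\xi$ has a pole at some root of $q$.
Its local primitives $u$ solve the elliptic equation $d{\star}du=0$, which
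has smooth coefficients and no term of order zero. By the unique
continuation theorem of Carleman and Hartman--Wintner \cite{HW}, at each
$x\in M$ the function $u-u(x)$ vanishes to a finite order $j_x\geq1$. Its
leading Taylor term is annihilated by the principal part of the equation at
$x$, so it is a harmonic polynomial in suitable linear coordinates. Hence
the zeros of $\alpha$ are isolated and have index $1-j_x\leq-1$.

Near a root of $q$ of multiplicity $n$ the map $w$ is harmonic. There
$\alpha$ is the real part of a non-zero meromorphic differential with a pole
of order at most $n$. So the root is an isolated singular point of $\alpha$,
of index at most $n$. The multiplicities add up to $m+1$ and
$\chi(\widehat\C)=2$, so the Poincar\'e--Hopf theorem gives
\begin{equation}\label{eqn:count}
 \sum_{x\in M}(j_x-1)\leq m-1 .
\end{equation}
In particular $\alpha$ has at most $m-1$ zeros.
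\epf

\subsection{Non-isomorphic groups}

By Proposition~\ref{prop:abel}, each of the Abel maps constructed above
defines groups for every $k\geq 1$. We now show that the group remembers the
differential equation. By a {\em coordinate} of a smooth map $a$ we mean a
local primitive of one of the forms $a^\ast\xi$.

\begin{theo}\label{thm:exotic}
\begin{itemize}
\item[{\rm (a)}] No group defined by the map of Theorem~\ref{thm:heat} is
isomorphic to a holomorphic group.
\item[{\rm (b)}] A group defined by a scalar conductivity $\sigma$ is
isomorphic to a holomorphic group only if $\sigma\equiv1$.
\item[{\rm (c)}] If groups defined by scalar conductivities $\sigma$ and
$\sigma'$ are isomorphic, then $\sigma=\sigma'\circ\varphi$ for a conformal
or anticonformal automorphism $\varphi$ of $\widehat\C$.
\end{itemize}
Consequently, for all $m\geq2$ and $k\geq1$, every surface which carries a
topological commutative $(m+k,m)$-group carries an infinite-dimensional
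family of mutually non-isomorphic groups, none of them isomorphic to a
holomorphic one.
\end{theo}

\pf All the Abel maps in question are smooth embeddings. So by
Proposition~\ref{prop:abel} an isomorphism $\varphi$ is a diffeomorphism,
and it pulls the coordinates of one Abel map back to the coordinates of the
other. The coordinates of a holomorphic Abel map are harmonic.

(a) Suppose that the operator
$A\partial_x^2+B\partial_x\partial_t+C\partial_t^2+b_1\partial_x+b_2\partial_t$
annihilates $p_3=xt+x^3/6$ and $p_4=t^2/2+x^2t/2+x^4/24$ at the origin. Then
$B=C=0$ there. So it is not the Laplace operator of any conformal structure.

(b), (c) Let $a$ be the map of Theorem~\ref{thm:elliptic} and $x\in M$. The
germs of coordinates which vanish at $x$ form a space $V_1$ of dimension
$2m$. Let $V_j$ consist of those which vanish to order at least $j$. Then
$V_{m+1}=0$ by (\ref{eqn:count}), and $\dim V_j/V_{j+1}\leq2$ because the
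leading terms are harmonic. Hence $\dim V_j/V_{j+1}=2$ for all $j\leq m$.
Since $m\geq2$, the $2$-jets of elements of $V_1$ span a hyperplane in the
$5$-dimensional space of $2$-jets vanishing at $x$. So, up to a factor,
$d{\star}d$ is the only second order operator at $x$ which annihilates the
coordinates of $a$ and the constants.

For a scalar conductivity this operator is proportional to
$\Delta+\nabla\log\sigma\cdot\nabla$. Its principal part determines the
conformal structure, and the first order part then determines $d\log\sigma$.
In (b) we conclude that $d\sigma=0$, so $\sigma\equiv1$. In (c) we conclude
that $\varphi$ is conformal or anticonformal, so that it extends to
$\widehat\C$, and that $\sigma/(\sigma'\circ\varphi)$ is constant. The
constant is $1$, as one sees near a puncture.

By Proposition~\ref{prop:surfaces}, every surface which carries a group is
homeomorphic to $\widehat\C\setminus q^{-1}(0)$ for some $q$ of degree
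$m+1$. The scalar conductivities form an infinite-dimensional family, while
the maps $\varphi$ in (c) form a $6$-dimensional group. This proves the last
assertion.
\epf

The appearance of second order equations in these constructions is forced.

\begin{prop}\label{prop:converse}
Let $a$ be an Abel map of class $C^2$ and $x\in M$. Then all coordinates of
$a$ satisfy at $x$ a common equation
$\sum A^{ij}\partial_i\partial_ju+\sum b^i\partial_iu=0$, where the matrix
$A$ is non-zero and positive semidefinite.
\end{prop}

\pf A coordinate $u$ corresponding to $\xi\neq0$ has no local maximum at
$x$. Otherwise $\sum u(x_i)$ would have a local maximum at the divisor $mx$,
whereas $a^{(m)}$ transforms this function into a non-constant affine one.
So the Hessians at $x$ of the coordinates with $du(x)=0$ form a linear space
which misses the open cone of negative definite forms. By the separation
theorem this space is annihilated by a non-zero positive semidefinite matrix
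$A$. The functional $u\mapsto\sum A^{ij}\partial_i\partial_ju(x)$ then
vanishes whenever $du(x)=0$, so it is a linear function of $du(x)$.
\epf

On a punctured plane our criterion applies only to regular $C^1$ maps. We do
not know the answer in the remaining cases.

\medskip\noindent
{\bf Question:} Is there an analogue of the $m$-piece property which
characterizes all continuous Abel maps when $G$ has a circle factor?

\section{Appendix}

\subsection{The classical examples and their surfaces}

The following description of the generalized Jacobian of a rational curve is
standard, see \cite{Serre}. Let $q$ be a complex polynomial of degree $m+1$,
let $M=\widehat\C\setminus q^{-1}(0)$, and let
$G=(\C[z]/(q))^\times/\C^\times$. This is a connected abelian complex Lie
group of dimension $m$. Let $a_0(x)\in G$ be the class of $z-x$ for finite
$x$, and let $a_0(\infty)$ be the class of $1$.

\begin{prop}\label{prop:classical}
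The map $a_0:M\to G$ is a holomorphic Abel map. The invariant holomorphic
$1$-forms on $G$ pull back to the forms $p(x)\,dx/q(x)$ with
$\deg p\leq m-1$.
\end{prop}

\pf A divisor of order $m$ on $M$ is the same as a polynomial of degree at
most $m$ which is prime to $q$, taken up to a scalar. The sum map reduces
this polynomial modulo $q$, so it is biholomorphic. The Lie algebra of $G$
is $(\C[z]/(q))/\C$. Its dual consists of the functionals which send $f$ to
the sum of the residues of $fp\,dz/q$ at the roots of $q$, where
$\deg p\leq m-1$. By the residue theorem, such a functional sends
$da_0=-dx/(z-x)$ to $p(x)\,dx/q(x)$.
\epf

We finish by recording how the conjecture of Tren\v cevski and Dimovski
follows from Gugnin's theorem \cite{Gug}. Let $M_{g,r}$ be the orientable
surface of genus $g$ with $r\geq1$ punctures. The theorem says that
$SP^m(M_{g,r})$ and $SP^m(M_{g',r'})$ are not homeomorphic if
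$2g+r=2g'+r'$ and $g\neq g'$.

\begin{prop}\label{prop:surfaces}
A surface carries a topological commutative $(m+k,m)$-group, $m\geq2$, if
and only if it is homeomorphic to $M_{0,r}$ with $1\leq r\leq m+1$.
\end{prop}

\pf These surfaces carry groups by Propositions \ref{prop:abel} and
\ref{prop:classical}. Conversely, let $M$ carry a group. Then
$SP^m(M)\cong(S^1)^s\times\R^{2m-s}$, the surface $M$ is orientable, and
$H_1(M;\mathbb{Z})\cong\pi_1(SP^m(M))\cong\mathbb{Z}^s$. If $M$ were closed,
we would have $s=2m$, and Macdonald's formula \cite{Mac} would give
$b_2(SP^m(M))=\binom{2m}{2}+1$, which is not the second Betti number of the
torus. So $M$ is open with finitely generated homology, that is
$M\cong M_{g,r}$ with $2g+r-1=s$. By the same formula the homology of
$SP^m(M)$ vanishes above degree $m$, hence $s\leq m$. Now
Proposition~\ref{prop:classical} shows that $SP^m(M_{0,s+1})$ is also
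homeomorphic to $(S^1)^s\times\R^{2m-s}$, and Gugnin's theorem gives $g=0$.
\epf

\end{document}
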